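# A short proof of the Abbott–Incerti-Medici invariance theorem for sublinearly Morse boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott and Incerti-Medici proved that two cubulations of a group, both with factor systems, have sublinearly Morse boundaries that are homeomorphic in the visual topology. Their proof passes through hierarchical hyperbolicity and largest acylindrical actions. We give a short, self-contained proof from the basic combinatorics of hyperplanes. The group action enters through a pigeonhole argument.

## 1. Introduction

Let a group $G$ act geometrically and cubically on CAT(0) cube complexes $Y$ and $Y'$, and let $\Psi\colon Y\to Y'$ be a coarsely $G$-equivariant quasi-isometry. Let $\kappa$ be a non-negative, increasing, sublinear function. The $\kappa$-Morse boundary $\partial_\kappa Y$ is a subset of the visual boundary $\partial_\infty Y$, and $\Psi$ induces a $G$-equivariant bijection $\partial\Psi\colon\partial_\kappa Y\to\partial_\kappa Y'$.

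**Theorem** ([AI, Theorem 1]). *If $Y$ and $Y'$ admit factor systems, then $\partial\Psi$ is a homeomorphism for the visual topologies.*

The analogous statement fails for full visual boundaries of CAT(0) groups [CK]. It also fails for Morse boundaries when there is no group action [Ca].

**Previous work.** The proof in [AI] uses the following results.

- A factor system makes $G$ hierarchically hyperbolic [BHS].
- Hierarchically hyperbolic groups have largest acylindrical actions [ABD].
- Genevois's hyperbolic model of $Y$ [Ge] realises this action. This is attributed in [AI] to Petyt, Spriano and Zalloum; compare [PZ, Proposition 7.16].
- The $\kappa$-Morse boundary embeds in the boundary of that model. This is proved in [AI] using [MQZ, IZ, DZ].
- Quasi-isometries between suitable non-geodesic hyperbolic spaces extend to their boundaries [AI, Appendix A].

Goldsborough, Hagen, Petyt and Sisto [GHPS] later showed that quasi-isometries of well-behaved hierarchically hyperbolic groups descend to their maximal hyperbolic spaces. This offers a substitute for the second item, but it relies on the theory of quasiflats in hierarchically hyperbolic spaces. I know of no earlier proof that avoids this machinery.

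**What is new.** The contribution is a proof that assumes none of the results just listed. It uses only standard CAT(0) and cubical geometry, and the facts needed to define $\partial\Psi$.

Call a path *flat* if infinitely many hyperplanes cross all the hyperplanes dual to its edges. Two short lemmas replace the hierarchical theory.

- Two vertices with few pairwise well-separated hyperplanes between them are joined by few edges and flat paths (Lemma 3).
- The images under $\Psi$ of the ends of a flat path have few pairwise well-separated hyperplanes between them (Lemma 4).

The proof also shows that $\Psi y_n\to\partial\Psi(\xi)$ whenever points $y_n\in Y$ converge to $\xi\in\partial_\kappa Y$.

**Borrowed ideas.** The metric $\rho$ and Lemma 2 are adapted from Genevois [Ge]. Lemma 1(a) is a form of Hagen and Susse's description of factor systems by orthogonal complements [HS]. The constant $L$ and the statement of Lemma 6 are known from [MQZ, IZ]. The use of an isometry skewering two well-separated hyperplanes follows [CaS, ChS, Ge]. The second half of Proposition 5 is the classical quasi-invariance of Gromov products. Everything we need from these sources is proved below.

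## 2. Background

The complex $Y$ is finite-dimensional and uniformly locally finite, and it has finitely many orbits of vertices. Fix a base vertex $o$. Write $d_2$ for the CAT(0) metric and $d$ for the edge-path metric on vertices, where the two metrics are bi-Lipschitz equivalent. *Paths* and *geodesics* are edge paths unless we say "CAT(0)". We use the same notation in $Y'$.

**Hyperplanes.** Let $W(A|B)$ be the set of hyperplanes separating the vertex set $A$ from the vertex set $B$. We omit braces, as in $W(x|y)$ and $W(a,b\,|\,x,y)$. The following facts are standard; see [Sa] and [BHS, §2].

**(C1)** We have $d(x,y)=|W(x|y)|$ and $W(x|z)=W(x|y)\,\triangle\, W(y|z)$. A path is geodesic if and only if it crosses no hyperplane twice. The median $m$ of $x,y,z$ lies on a geodesic between any two of them, and $W(x|m)=W(x|y,z)$.

**(C2)** Two hyperplanes cross if and only if all four intersections of their half-spaces contain vertices. In particular, no hyperplane crosses itself. Order $W(x|y)$ by inclusion of the half-spaces containing $x$. Two members cross if and only if they are incomparable. A hyperplane crossing $h$ and $k$ crosses every $w$ with $h\le w\le k$. The orders in which geodesics from $x$ to $y$ cross $W(x|y)$ are exactly the linear extensions of $\le$.

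**(C3)** For a convex subcomplex $A$, let $W(A)$ be the set of hyperplanes meeting it, and let $\pi_A$ be the combinatorial closest-point projection. Then
$$W(\pi_Ax\,|\,\pi_Ay)=W(x|y)\cap W(A).$$
If $B$ is a convex subcomplex, so is $\pi_A(B)$, and $W(\pi_A(B))=W(A)\cap W(B)$. If $vw$ is an edge dual to $h$, the side $H$ of the carrier of $h$ containing $w$ is called a *combinatorial hyperplane*. It is convex, $\pi_H(v)=w$, and $W(H)$ is the set of hyperplanes crossing $h$.

**Factor systems.** A factor system [BHS] is a family $\mathfrak F$ of convex subcomplexes. We use only the following parts of the definition.

- $\mathfrak F$ contains $Y$ and every combinatorial hyperplane that is not a single vertex.
- Each vertex lies in finitely many members of $\mathfrak F$.
- There is $D\ge0$ such that, for $A,B\in\mathfrak F$, either $\pi_A(B)\in\mathfrak F$ or $\operatorname{diam}\pi_A(B)\le D$.

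**Boundaries.** A *$\kappa$-neighbourhood* of a set $Z$ is a set of the form $\{y: d_2(y,Z)\le \mu\,\kappa(d_2(o,y))\}$. A quasi-geodesic ray $\alpha$ is *$\kappa$-Morse* if all quasi-geodesics with given constants and with ends on $\alpha$ lie in a single $\kappa$-neighbourhood of $\alpha$. The set $\partial_\kappa Y$ consists of such rays, two being identified when each lies in a $\kappa$-neighbourhood of the other.

Each class contains a unique CAT(0) ray from $o$, which gives the inclusion $\partial_\kappa Y\subseteq\partial_\infty Y$. The bijection $\partial\Psi$ is $[\alpha]\mapsto[\Psi\circ\alpha]$, and a quasi-inverse of $\Psi$ induces its inverse. These facts are in [QR], where $\kappa$ is concave and at least $1$. That convention loses nothing: every increasing sublinear function lies below such a sublinear function, and enlarging $\kappa$ only extends $\partial\Psi$.

We use the Morse property in the following form.

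**(M)** Let $\alpha$ represent a point of $\partial_\kappa Y$, let $\gamma$ be the CAT(0) ray from $o$ in its class, and let $c\ge0$. There is an increasing sublinear function $\theta$ such that
$$d_2(z,\gamma)\le\theta(d(o,z))$$
for every vertex $z$ of every path that is a $(2,0)$-quasi-geodesic for $d$ and has its ends within $c$ of $\alpha$.

Indeed, such paths extend to uniform quasi-geodesics with ends on $\alpha$. So they lie in a fixed $\kappa$-neighbourhood of $\alpha$, and $\alpha$ lies in a $\kappa$-neighbourhood of $\gamma$.

## 3. Flat paths and well-separated hyperplanes

For a connected subgraph $\sigma$ of the 1-skeleton, let $\sigma^\perp$ be the set of hyperplanes that cross every hyperplane dual to an edge of $\sigma$. No member of $\sigma^\perp$ separates two vertices of $\sigma$. Call $\sigma$ **flat** if $\sigma^\perp$ is infinite.

The factor system is used only in the next lemma.

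**Lemma 1.**

(a) *The pairs $(v,\sigma^\perp)$, where $v$ is a vertex of a connected subgraph $\sigma$, form finitely many $G$-orbits. Hence there is an integer $L\ge1$ such that $|\sigma^\perp|\le L$ whenever $\sigma$ is not flat.*

(b) *Let $\sigma$ be flat and $R\in\mathbb N$. There are a set $U\subseteq\sigma^\perp$ of size $R$ and, for each vertex $v$ of $\sigma$, a vertex $v^*$ with $W(v|v^*)=U$. Consequently, for all vertices $v,w$ of $\sigma$,*
$$W(v^*|w^*)=W(v|w),\qquad d(v,w^*)=d(v,w)+R .$$

We refer to (b) as *sliding $\sigma$ by $R$*.

*Proof.* Let $\mathfrak F_v$ be the finite set of convex subcomplexes that contain $v$ and either belong to $\mathfrak F$ or have diameter at most $D$. We claim that, for each vertex $v$ of $\sigma$, some $F_v\in\mathfrak F_v$ has $W(F_v)=\sigma^\perp$.

First let $\sigma$ be a path $v_0,\dots,v_n=v$, not necessarily embedded. Let $H_i$ be the combinatorial hyperplane through $v_i$ determined by the edge $v_{i-1}v_i$. Put $F_0=Y$ and $F_i=\pi_{H_i}(F_{i-1})$. By (C3) and induction, $F_i\in\mathfrak F_{v_i}$ and $W(F_n)=\sigma^\perp$.

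For general $\sigma$, it follows that the paths $\tau$ in $\sigma$ ending at $v$ give only finitely many sets $\tau^\perp$. A minimal one equals $\sigma^\perp$, because $\tau$ can be prolonged backwards to contain any given edge of $\sigma$. This proves the claim, and (a) follows by cocompactness.

For (b), fix a vertex $a$ of $\sigma$. The complex $F_a$ is infinite, connected and locally finite, so it contains a vertex $u$ with $d(a,u)=R$. Put $U=W(a|u)\subseteq\sigma^\perp$ and $v^*=\pi_{F_v}(u)$. By (C3),
$$W(v|v^*)=W(v|u)\cap\sigma^\perp=\bigl(W(v|a)\,\triangle\, U\bigr)\cap\sigma^\perp=U.$$
The remaining identities follow from (C1). ∎

Call two distinct hyperplanes **well-separated** if they do not cross and only finitely many hyperplanes cross both.

In that case at most $L$ hyperplanes cross both. Indeed, the two hyperplanes satisfy $h<k$ in some $W(x|y)$. The interval $\{w:h\le w\le k\}$ is consecutive in some linear extension, so it is the set of hyperplanes dual to a path $\sigma$. By (C2), $\sigma^\perp$ is exactly the set of hyperplanes crossing $h$ and $k$, so Lemma 1(a) applies.

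Also by (C2), in any $W(x|y)$:
$$\text{if }h_0\le h<k\le k_0\text{ and }h,k\text{ are well-separated, then so are }h_0,k_0. \tag{1}$$

For a finite set $S$ of hyperplanes, let $\|S\|$ be the largest size of a pairwise well-separated subset. This quantity is monotone, subadditive under unions, and at most $|S|$. Define
$$\rho(x,y)=\|W(x|y)\|,\qquad \langle x,y\rangle=\|W(o\,|\,x,y)\| .$$
Then $\rho$ is a metric on the vertices, $\rho\le d$, and
$$\langle x,y\rangle\ge\rho(o,x)-\rho(x,y). \tag{2}$$
Along a geodesic starting at $x$, the function $\rho(x,\cdot)$ increases by $0$ or $1$ at each step.

**Lemma 2.**

(a) *If $\|W(a,b\,|\,x,y)\|\ge2$, then $|W(a,x\,|\,b,y)|\le L$.*

(b) *For all vertices $x,y,z$, we have $\langle x,z\rangle\ge\min\{\langle x,y\rangle,\langle y,z\rangle\}-L$.*

(c) *If $y$ lies on a geodesic from $x$ to $z$, then $\rho(y,z)\le\rho(x,z)-\rho(x,y)+L+2$.*

*Proof.* (a) Every member of the first set crosses every member of the second.

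(b) By (a), one of $\|W(o,z\,|\,x,y)\|$ and $\|W(o,x\,|\,z,y)\|$ is at most $L$. By symmetry, suppose it is the first. Since
$$W(o\,|\,x,y)\subseteq W(o\,|\,x,z)\cup W(o,z\,|\,x,y),$$
we get $\langle x,y\rangle\le\langle x,z\rangle+L$.

(c) Let $h_1<\dots<h_r$ and $k_1<\dots<k_s$ realise $\rho(x,y)$ and $\rho(y,z)$. We need $\rho(x,z)\ge r+s-L-2$. This is clear unless $r\ge2$ and $s\ge L+2$. In that case some $k_j$ with $j\le L+1$ fails to cross some $h_i$ with $i\in\{r-1,r\}$. A geodesic through $y$ crosses $h_i$ first, so $h_{r-1}\le h_i<k_j\le k_{L+1}$ in $W(x|z)$. By (1), the hyperplanes $h_1,\dots,h_{r-1},k_{L+2},\dots,k_s$ are pairwise well-separated. ∎

**Lemma 3.** *Any two vertices $x,y$ are joined by a geodesic made of fewer than $3^{\rho(x,y)+\dim Y}$ pieces, each an edge or a flat path.*

*Proof.* Let $P=W(x|y)$. Its *width*, the largest size of a pairwise crossing subset, is at most $\dim Y$. We show by induction on $c=\|P\|+\operatorname{width}(P)$ that fewer than $3^c$ pieces suffice. If $P$ is empty, none are needed.

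Otherwise let $h$ be minimal in $P$, and let $P_4$ be the set of members of $P$ well-separated from $h$. By (1), $P_4$ is upward closed. Let $k$ be maximal in $\{w\ge h\}\setminus P_4$, a set which contains $h$. Partition $P\setminus P_4$ into
$$P_1=\{w\not\ge h\},\qquad P_2=\{h\le w\le k\},\qquad P_3=P\setminus(P_1\cup P_2\cup P_4).$$
The sets $P_1$, $P_1\cup P_2$ and $P_1\cup P_2\cup P_3$ are downward closed. So some geodesic from $x$ to $y$ crosses $P_1,P_2,P_3,P_4$ in turn.

If $h=k$, the second portion is an edge. If $h<k$, it is flat, because infinitely many hyperplanes cross both $h$ and $k$, and these cross all of $P_2$.

Every member of $P_1$ crosses $h$, by minimality of $h$. Every member of $P_3$ crosses $k$, by maximality of $k$. So $P_1$ and $P_3$ have smaller width than $P$. Also $\|P_4\|<\|P\|$, since $h$ can be added to any pairwise well-separated subset of $P_4$.

By induction, each of these three portions can be replaced by a geodesic with the same ends and at most $3^{c-1}-1$ pieces. The total is at most $3(3^{c-1}-1)+1<3^c$. ∎

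## 4. Comparing the two cubulations

After a bounded change, $\Psi$ sends vertices to vertices. Take $o'=\Psi o$ as the base vertex of $Y'$, and choose $L$ to work in both complexes. Fix $K\geq 1$ such that, for all vertices $x,y$ and all $g\in G$,
$$d(x,y)/K-K\le d(\Psi x,\Psi y)\le K\,d(x,y),\qquad d(\Psi (gx),g\Psi x)\le K .$$

**Lemma 4.** *There is $N$ such that $\rho(\Psi x,\Psi y)\le N$ whenever $x,y$ are the ends of a flat path.*

*Proof.* Consider triples $(v,T,\mathfrak h)$ of the following kind. The pair $(v,T)$ is as in Lemma 1(a), and $\mathfrak h$ is a half-space of $Y'$ that omits $\Psi v$ but contains a vertex within $K$ of it. By Lemma 1(a), coarse equivariance and local finiteness of $Y'$, these triples lie in finitely many $G$-orbits. Let $N$ be the number of these orbits.

Suppose $\sigma$ is a flat path from $x$ to $y$, and $W(\Psi x|\Psi y)$ contains $N+1$ pairwise well-separated hyperplanes. Their half-spaces containing $\Psi y$ are nested. The image of $\sigma$ enters each of them, so each occurs in a triple $(v,\sigma^\perp,\mathfrak h)$ with $v\in\sigma$. Two of these triples lie in one orbit. This gives $g\in G$, a vertex $v\in\sigma$ and a half-space $\mathfrak h$ such that
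$$gv\in\sigma,\qquad g\sigma^\perp=\sigma^\perp,\qquad g\mathfrak h\subsetneq\mathfrak h,$$
and the hyperplanes bounding $\mathfrak h$ and $g\mathfrak h$ are well-separated.

The graph $\Sigma=\bigcup_{i\in\mathbb Z}g^i\sigma$ is connected and $\Sigma^\perp=\sigma^\perp$, so $\Sigma$ is flat. Fix a vertex $p\in\mathfrak h\setminus g\mathfrak h$. Slide $\Sigma$ by $R$, and put
$$p_i=g^ip,\qquad q_i=\Psi\bigl((g^iv)^*\bigr)\qquad(i\in\mathbb Z).$$
We have $d(p_i,\Psi (g^iv))\le d(p,\Psi v)+K$. So by Lemma 1(b) there is a constant $C$, *independent of $R$*, such that for all $i,j$,
$$d(p_i,p_{i+2})\le C,\quad d(q_i,q_{i+2})\le C,\quad d(p_i,q_i)\le KR+C,\quad d(p_j,q_i)\ge R/K-C .$$

For a vertex $z$ of $Y'$, let $\ell(z)$ be the integer $j$ with $z\in g^j\mathfrak h\setminus g^{j+1}\mathfrak h$. It exists because only finitely many hyperplanes separate $z$ from $p$. The function $\ell$ is 1-Lipschitz and $\ell(p_i)=i$. Thus $\ell(q_i)-i$ is bounded as $i$ varies, and so some $i$ satisfies $\ell(q_{i+2})\ge\ell(q_i)+2$.

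Put $j=\ell(q_i)$. The well-separated hyperplanes bounding $g^{j+1}\mathfrak h$ and $g^{j+2}\mathfrak h$ both lie in $W(p_j,q_i\,|\,p_{j+2},q_{i+2})$. By Lemma 2(a), all but at most $L$ members of $W(p_j|q_i)$ lie in $W(p_j|p_{j+2})\cup W(q_i|q_{i+2})$. Hence
$$R/K-C\le d(p_j,q_i)\le 2C+L,$$
which is false for large $R$. ∎

**Proposition 5.** *There are $A,B>0$ such that $\langle\Psi x,\Psi y\rangle\ge\langle x,y\rangle/A-B$ for all vertices $x,y$ of $Y$.*

*Proof.* Cut a geodesic from $x$ to $y$ into $\rho(x,y)$ segments, along each of which $\rho(x,\cdot)$ increases by $1$. By Lemma 2(c), the ends of each segment are at $\rho$-distance at most $L+3$. By Lemmas 3 and 4, their images are at $\rho$-distance at most $3^{L+3+\dim Y}\max\{N,K\}$.

So $\Psi$ is Lipschitz for $\rho$. By symmetry, so is a quasi-inverse. Since $\rho\le d$, there is an integer $A\ge1$ such that, for all vertices $x,y$,
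$$\rho(x,y)/A-A\le\rho(\Psi x,\Psi y)\le A\,\rho(x,y). \tag{3}$$

Now let $m$ be the median of $o,x,y$, and put $r=\rho(o,m)=\langle x,y\rangle$. On a geodesic from $o$ through $m$ to $x$, choose successive vertices $m=z_0,z_1,\dots,z_n=x$, with $n\ge1$, such that
$$\rho(o,z_j)=r+jAL\quad(j<n),\qquad \rho(o,z_n)\le r+nAL .$$
By Lemma 2(c), $\rho(z_j,z_{j+1})\le AL+L+2$. Put $E=A+A(AL+L+2)$. Then (2) and (3) give
$$\langle\Psi z_j,\Psi z_{j+1}\rangle\ge r/A+jL-E\qquad(0\le j<n).$$
Downward induction on $j$, using Lemma 2(b), now gives
$$\langle\Psi z_j,\Psi x\rangle\ge r/A+(j-1)L-E\qquad(0\le j<n).$$
In particular $\langle\Psi m,\Psi x\rangle\ge r/A-L-E$. The same holds with $y$ in place of $x$. By Lemma 2(b), $\langle\Psi x,\Psi y\rangle\ge r/A-2L-E$. ∎

## 5. Passing to the boundary

For any point $y\in Y$, let $\bar y$ be the vertex obtained by rounding its coordinates in the smallest cube containing it, with $1/2$ rounded towards $o$. Then $d_2(y,\bar y)$ is uniformly bounded, and $W(o|\bar y)$ is the set of hyperplanes strictly separating $o$ from $y$. Closed half-spaces are CAT(0)-convex and their complements are open. Hence:

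**(R)** We have $W(o|\bar z)\subseteq W(o|\bar y)$ if $z$ lies on the CAT(0) segment $[o,y]$. For fixed $z$, the same inclusion holds for all $y$ sufficiently close to $z$.

In particular, given three points of a CAT(0) ray from $o$, the rounding of the middle one lies on a geodesic between the roundings of the other two.

**Lemma 6.** *Let $\gamma$ be a $\kappa$-Morse CAT(0) ray from $o$, and put $x_t=\overline{\gamma(t)}$. Then $\rho(o,x_t)\to\infty$.*

*Proof.* By (R), $\rho(o,x_t)$ is non-decreasing. Suppose it is bounded. By Lemma 3 there is $\varepsilon>0$ such that, for all large $t$, some geodesic from $o$ to $x_t$ contains a flat path $\sigma$ of even length $2n$, with $n\ge\varepsilon t$. Let $a$ and $b$ be the first and last vertices of $\sigma$, and let $c$ be its midpoint. Slide $\sigma$ by $n$. The vertices $a,b,c^*$ are then pairwise at distance $2n$.

Let $\beta$ consist of a geodesic from $o$ to $a^*$, the path $\sigma^*$, and a geodesic from $b^*$ to $x_t$. These three geodesics cross the sets
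$$W(o|a)\,\triangle\,U,\qquad W(a|b),\qquad W(b|x_t)\,\triangle\,U .$$
So a hyperplane crossed more than once by $\beta$ lies in $U$, and is crossed once before $\sigma^*$ and once after it. A non-geodesic subpath of $\beta$ therefore contains $\sigma^*$. Its ends are at distance at least $2n$, and its length exceeds that distance by at most $2|U|=2n$. Thus $\beta$ is a $(2,0)$-quasi-geodesic.

The vertices $a,b$ lie on a geodesic from $o$ to $x_t$, the vertex $c^*$ lies on $\beta$, and all three are at distance $O(t)$ from $o$. By (M), each is within $\delta_t$ of some vertex $x_s$, where $\delta_t/t\to0$. One of these three vertices $x_s$ lies on a geodesic between the other two. Hence $2n+2\delta_t\ge2(2n-2\delta_t)$. This gives $\varepsilon t\le n\le3\delta_t$, a contradiction. ∎

**Proof of the Theorem.** Let $\xi\in\partial_\kappa Y$, and let $y_n\in Y$ converge to $\xi$ in the visual compactification. We first show that
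$$\Psi y_n\to\partial\Psi(\xi). \tag{4}$$
Bounded perturbations do not change limits at infinity, so we may take the $y_n$ to be vertices. Let $\gamma$ be the CAT(0) ray from $o$ to $\xi$, and let $\gamma'$ be the CAT(0) ray from $o'$ to $\partial\Psi(\xi)$. Put $x_t=\overline{\gamma(t)}$, $x_n'=\Psi x_n$ and $y_n'=\Psi y_n$.

The CAT(0) segments $[o,y_n]$ converge to $\gamma$. So for each fixed $t$, (R) gives $W(o|x_t)\subseteq W(o\,|\,x_n,y_n)$ for all large $n$. By Lemma 6, $\langle x_n,y_n\rangle\to\infty$. By Proposition 5, $\langle x'_n,y'_n\rangle\to\infty$. In particular $d(o',y_n')\to\infty$.

Let $\gamma_n'$ be the CAT(0) segment from $o'$ to $y_n'$. Fix $s\ge1$, and for large $n$ put $z_n=\overline{\gamma_n'(s)}$. Then $d(o',z_n)=O(s)$ uniformly in $n$, and
$$W(o'\,|\,x_n',y_n')\subseteq W(o'|z_n)\cup W(o',z_n\,|\,x_n',y_n').$$
Hence $\|W(o',z_n\,|\,x_n',y_n')\|\ge2$ for all large $n$. Let $m_n$ be the median of $o',x_n',z_n$. By (C1), (R) and Lemma 2(a), in that order,
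$$d(m_n,z_n)=|W(o',x_n'\,|\,z_n)|=|W(o',x_n'\,|\,z_n,y_n')|\le L .$$

The vertex $m_n$ lies on a geodesic from $o'$ to $x_n'$, whose ends are uniformly close to the $\kappa$-Morse ray $\Psi\circ\gamma$. Apply (M) to this ray. We obtain a sublinear function $\theta_1$, independent of $n$, such that $d_2(\gamma_n'(s),\gamma')\le\theta_1(s)$ for each $s\geq1$ and all sufficiently large $n$. Both $\gamma_n'$ and $\gamma'$ start at $o'$, so $d_2(\gamma_n'(s),\gamma'(s))\le2\theta_1(s)$. By convexity of the CAT(0) metric, for $r\le s$,
$$\limsup_{n\to\infty} d_2(\gamma_n'(r),\gamma'(r))\le 2r\,\theta_1(s)/s .$$
Letting $s\to\infty$ with $r$ fixed proves (4).

Finally, let $\xi_n\to\xi$ in $\partial_\kappa Y$. The visual compactifications of $Y$ and $Y'$ are metrisable; fix metrics on them. By (4) applied to $\xi_n$, there is $y_n\in Y$ within $1/n$ of $\xi_n$ such that $\Psi y_n$ is within $1/n$ of $\partial\Psi(\xi_n)$. Then $y_n\to\xi$, so $\Psi y_n\to\partial\Psi(\xi)$ by (4). Hence $\partial\Psi(\xi_n)\to\partial\Psi(\xi)$.

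Thus $\partial\Psi$ is continuous. The same argument applied to a quasi-inverse shows that its inverse is continuous. ∎
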